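\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir,url}

\newcommand{\grtt}{\textsc{Grtt}}
\newcommand{\Ty}[1]{\mathsf{Type}_{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\lett}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\,(#1)}

\title{A Short Proof of Strong Normalization for\\ Graded Modal Dependent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strong Normalization for Graded Modal Dependent Type Theory}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Graded Modal Dependent Type Theory (\grtt{}), due to Moon, Eades and Orchard,
records the use of variables in both terms and types. Their main result is
strong normalization for a fragment with two universe levels. We give a
shorter, self-contained proof, which covers the whole theory with its infinite
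cumulative hierarchy. Each type is interpreted by specifying its values, in a
single five-clause recursion on conversion classes of untyped terms. The
resulting sets are reducibility candidates and respect conversion by
construction. One lemma handles all the eliminators, and one induction on
derivations proves soundness. The proof needs no classification of terms, no
substitution lemma for typing, and no type preservation.
\end{abstract}

\section{Introduction}

The cost of a normalization proof depends on what can be substituted into a
type. For simple types the answer is nothing, and reducible terms can be
defined by recursion on the syntax of types~\cite{tait}. Polymorphism allows
types to be substituted, which leads to reducibility
candidates~\cite{girard}. In a dependent theory any term may be substituted
and types compute, so reducibility must also respect conversion.

Graded Modal Dependent Type Theory (\grtt{}), introduced by Moon, Eades and
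Orchard~\cite{meo}, is a dependent theory whose binders carry elements of a
semiring. For example, the polymorphic identity has the type
\[
(a:_{(0,2)}\Ty0)\to(x:_{(1,0)}a)\to a .
\]
The main result of~\cite{meo} is strong $\beta$-normalization for
$\grtt{}^{\{0,1\}}$, the fragment with two universe levels and no variables of
type $\Ty1$. Following Geuvers~\cite{geuvers}, its proof separates expressions
into kinds, types, constructors and terms, and interprets constructors as
set-theoretic functionals over saturated sets. Each binder then splits into
several cases.

That method was designed for an impredicative calculus, whereas \grtt{} is
predicative: the type above is not a possible value of its own variable $a$.
We can therefore interpret a type \emph{after} substituting for its variables,
as Martin-L\"of did~\cite{ml}. The leanest proofs of this kind that we know
are those of Liu, Chan and Weirich~\cite{lcw,lw}, which use a logical
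predicate on untyped terms. They still have to show that the interpretation is
single-valued, respects conversion, and yields sets with the required closure
properties.

We build these three facts into the definition. The interpretation is a
partial function on \emph{conversion classes}, which gives the first two. Each
clause specifies only a set of \emph{values}, from which a candidate is
generated in the manner of Riba~\cite{riba} and Sch\"afer~\cite{schaefer},
which gives the third. The outcome is that, over any semiring, every term
typable in full \grtt{} is strongly normalizing, with $\beta$-steps allowed in
every position.

Section~\ref{sec:grtt} recalls \grtt{} and removes its grades.
Section~\ref{sec:meta} constructs the interpretation, proves it sound, and
deduces strong normalization. Section~\ref{sec:discussion} compares the proof
with earlier ones. The only background result we need is the Church--Rosser
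theorem for untyped terms, whose standard proof is included in
Appendix~\ref{app:cr}.

\section{GrTT Without Grades}\label{sec:grtt}

A typing judgment of \grtt{} has the form
$(\Delta\mid\sigma_1\mid\sigma_2)\odot\Gamma\vdash t:A$, with vectors of grades
to the left of $\odot$. We erase these vectors and all grades inside terms.
Every reduction step erases to a reduction step, so it suffices to prove that
erased terms are strongly normalizing.

\subsection{Syntax}

We read universe levels as natural numbers and write $\blacksquare A$ for the
erasure of the modal type $\square_sA$. Patterns let us treat tensor and modal
elimination together:
\[
\begin{array}{lrcl}
(\textit{terms}) & t,u,A,B & ::= & x \mid \Ty l \mid (x:A)\to B \mid (x:A)\otimes B \mid \blacksquare A\\
 & & \mid & \lambda x.t \mid (t,u) \mid \square t \mid t\,u \mid \lett ptu\\
(\textit{patterns}) & p & ::= & (x,y) \mid \square x
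\end{array}
\]
A \emph{type former} is a term $\Ty l$, $(x:A)\to B$, $(x:A)\otimes B$ or
$\blacksquare A$. A \emph{value} is a type former or a term $\lambda x.t$,
$(t,u)$ or $\square t$, with arbitrary subterms. An \emph{elimination}, written
$e(t,u)$, is a term $t\,u$ or $\lett ptu$. Every term is thus a variable, a
value or an elimination. Terms are taken up to renaming of bound variables,
and $\rho,\theta$ range over finite capture-avoiding substitutions.

\subsection{Operational Semantics}

The following rules may be applied anywhere in a term. Here $\theta$
substitutes for the variables of $p$, and $x$ is not free in $f$.
\[
\begin{array}{rcl@{\qquad\qquad}rcl}
(\lambda x.b)\,a &\leadsto_\beta& [a/x]b & \lambda x.f\,x &\leadsto_\eta& f\\
\lett p{\theta p}u &\leadsto_\beta& \theta u & \lett ptp &\leadsto_\eta& t
\end{array}
\]
The operational semantics of~\cite{meo} is contained in $\leadsto_\beta$.
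Unless qualified, ``reduction'' means $\beta$-reduction, and a \emph{reduct}
is reached in zero or more steps. The $\eta$-rules serve only to define
\emph{conversion} $\equiv$, the equivalence generated by $\leadsto_\beta$ and
$\leadsto_\eta$. It is a congruence and is preserved by substitution.

\subsection{Typing Rules}

Figure~\ref{fig:rules} gives the rules without grades. Variables bound in a
rule are chosen fresh. In particular, writing $\Gamma,x:A$ presupposes that
$x$ is neither declared in $\Gamma$ nor free in $\Gamma$ or $A$.

\begin{figure}[t]
\small
\begin{mathpar}
\rul{\mathsf{wf}_\emptyset}{}{\emptyset\vdash}
\and
\rul{\mathsf{wf}}{\Gamma\vdash A:\Ty l}{\Gamma,x:A\vdash}
\and
\rul{\mathsf{var}}{\Gamma\vdash\qquad (x:A)\in\Gamma}{\Gamma\vdash x:A}
\and
\rul{\mathsf{type}}{\Gamma\vdash}{\Gamma\vdash\Ty l:\Ty{l+1}}
\and
\rul{\mathsf{conv}}{\Gamma\vdash t:A\qquad\Gamma\vdash A\le B}{\Gamma\vdash t:B}
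\and
\rul{\circ}{\Gamma\vdash A:\Ty k\qquad\Gamma,x:A\vdash B:\Ty l}
  {\Gamma\vdash(x:A)\circ B:\Ty{\max(k,l)}}
\and
\rul{\blacksquare}{\Gamma\vdash A:\Ty l}{\Gamma\vdash\blacksquare A:\Ty l}
\and
\rul{\lambda_i}{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:(x:A)\to B}
\and
\rul{\lambda_e}{\Gamma\vdash t:(x:A)\to B\qquad\Gamma\vdash u:A}{\Gamma\vdash t\,u:[u/x]B}
\and
\rul{\otimes_i}{\Gamma,x:A\vdash B:\Ty l\quad\Gamma\vdash t:A\quad\Gamma\vdash u:[t/x]B}
  {\Gamma\vdash(t,u):(x:A)\otimes B}
\and
\rul{\square_i}{\Gamma\vdash t:A}{\Gamma\vdash\square t:\blacksquare A}
\and
\rul{\mathsf{let}}{\Gamma\vdash t:P\qquad\Gamma,z:P\vdash C:\Ty l\qquad\Gamma,\Theta\vdash u:[p/z]C}
  {\Gamma\vdash\lett ptu:[t/z]C}
\\
\rul{\le_\equiv}{A\equiv B}{\Gamma\vdash A\le B}
\and
\rul{\le_{\mathsf{trans}}}{\Gamma\vdash A\le B\qquad\Gamma\vdash B\le C}{\Gamma\vdash A\le C}
\and
\rul{\le_{\mathsf{type}}}{k\le l}{\Gamma\vdash\Ty k\le\Ty l}
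\and
\rul{\le_\blacksquare}{\Gamma\vdash A\le A'}{\Gamma\vdash\blacksquare A\le\blacksquare A'}
\and
\rul{\le_\otimes}{\Gamma,x:A\vdash B\le B'}{\Gamma\vdash(x:A)\otimes B\le(x:A)\otimes B'}
\and
\rul{\le_\to}{\Gamma,x:A\vdash B:\Ty l\qquad\Gamma\vdash A'\le A\qquad\Gamma,x:A'\vdash B\le B'}
  {\Gamma\vdash(x:A)\to B\le(x:A')\to B'}
\end{mathpar}
\caption{Typing and subtyping without grades. The symbol $\circ$ is $\to$ or
$\otimes$. In $(\mathsf{let})$, either $P=(x:A)\otimes B$, $p=(x,y)$ and
$\Theta=(x:A,y:B)$, or $P=\blacksquare A$, $p=\square x$ and $\Theta=(x:A)$.}
\label{fig:rules}
\end{figure}

\begin{lemma}[Erasure]\label{lem:erase}
If $(\Delta\mid\sigma_1\mid\sigma_2)\odot\Gamma\vdash t:A$ in \grtt{}, then its
erasure $\Gamma\vdash t:A$ is derivable by the rules of Figure~\ref{fig:rules}.
\end{lemma}
\begin{proof}
Each equality rule of \grtt{} is an equivalence rule, a congruence rule, a
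change of type, or an instance of a $\beta$- or $\eta$-rule
above.\footnote{We follow the complete specification in Section~D of the
supplement to~\cite{meo}. In Figure~4 of that paper, two subscripts are
transposed in the congruence rule for pairs.} By induction, equal terms have
convertible erasures. Hence the rule that turns equality into subtyping
becomes $(\le_\equiv)$. Every other context, typing or subtyping rule becomes
an instance of its counterpart in Figure~\ref{fig:rules}, once we discard the
premise typing $B$ in $\lambda_i$ and $\lambda_e$, and the context premise of
universe subtyping. \qed
\end{proof}

\begin{lemma}[Assumptions]\label{lem:ass}
A derivation of a typing or well-formedness judgment in context
$\Gamma,x:A,\Gamma'$ has a proper subderivation of $\Gamma\vdash A:\Ty l$ for
some $l$.
\end{lemma}
\begin{proof}
By induction. If the last rule is $(\mathsf{wf})$ and $\Gamma'$ is empty, take
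its premise. Otherwise the last rule has a typing or well-formedness premise
whose context begins with $\Gamma,x:A$. \qed
\end{proof}

\section{Metatheory}\label{sec:meta}

We first describe the sets that interpret types, and then assign them to
types. Typing judgments play no part until Section~\ref{sec:sn}.

\subsection{Candidates}

\begin{definition}[Safe terms and candidates]
A \emph{clash} is an elimination $e(v,u)$, with $v$ a value, that is not a
$\beta$-redex. A term is \emph{safe} if it is strongly normalizing and none of
its reducts contains a clash. A \emph{candidate} is a set of the form
\[
\cl(V)=\{\,t\mid t\text{ is safe and every value reduct of }t\text{ is in }V\,\},
\]
where $V$ is any set of terms.
\end{definition}

The operator $\cl$ is monotone. Directly from the definition, a candidate is
closed under reduction, and it contains any clash-free non-value all of whose
one-step reducts it contains. In particular it contains every variable. Note
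also that a value reduces only inside its immediate subterms, so it is safe
whenever they are.

\begin{lemma}[Elimination]\label{lem:elim}
Let $X$ be a candidate and let $t,u$ be safe. Suppose that, for every value
reduct $v$ of $t$, the term $e(v,u)$ is a $\beta$-redex whose contractum is in
$X$. Then $e(t,u)\in X$.
\end{lemma}
\begin{proof}
We use well-founded induction on the pair $(t,u)$ under reduction. The
hypotheses survive a step in $t$. They also survive a step
$u\leadsto_\beta u'$, since the contractum of $e(v,u)$ reduces to that of
$e(v,u')$. So a step inside $t$ or $u$ takes $e(t,u)$ into $X$. A step at the
root requires $t$ to be a value, and leads into $X$ by the hypothesis for
$v=t$. That hypothesis also excludes a clash at the root. Thus $e(t,u)$ is a
clash-free non-value whose one-step reducts all lie in $X$. \qed
\end{proof}

\subsection{Interpretation of Types}

\begin{lemma}[Church--Rosser]\label{lem:cr}
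Convertible terms have a common $\beta\eta$-reduct.
\end{lemma}

The proof is in Appendix~\ref{app:cr}. A type former $\beta\eta$-reduces only
inside its immediate subterms. Hence \emph{convertible type formers have the
same outermost constructor, including the level of a universe, and convertible
immediate subterms}.

\begin{definition}[Interpretation]\label{def:interp}
By recursion on $l\in\{0,1,\dots,\omega\}$, let $\sem-_l$ be the least partial
function from conversion classes to candidates such that $\sem T_l=\cl(V)$,
where $V$ is given by:
\[
\begin{array}{l@{\qquad}l}
T\equiv(x:A)\to B & V=\{\lambda x.b\mid [a/x]b\in\sem{[a/x]B}_l\text{ for all }a\in\sem A_l\}\\[2pt]
T\equiv(x:A)\otimes B & V=\{(a,b)\mid a\in\sem A_l,\ b\in\sem{[a/x]B}_l\}\\[2pt]
T\equiv\blacksquare A & V=\{\square a\mid a\in\sem A_l\}\\[2pt]
T\equiv\Ty k & V=\{A\mid\sem A_k\text{ is defined}\}\\[2pt]
\text{otherwise} & V=\emptyset .
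\end{array}
\]
In the first two clauses, $\sem T_l$ is defined exactly when $\sem A_l$ is
defined and $\sem{[a/x]B}_l$ is defined for every $a\in\sem A_l$. In the third
it is defined exactly when $\sem A_l$ is, in the fourth exactly when $k<l$, and
in the last always. We write $\sem T$ for $\sem T_\omega$.
\end{definition}

To see that this function exists, replace $\sem-_l$ in the right-hand sides
and definedness conditions by an arbitrary partial function $I$ on conversion
classes. This gives a partial function $\Phi_l(I)$. By the remark after
Lemma~\ref{lem:cr}, exactly one clause applies to each class, and the choice of
representative is immaterial. Order partial functions by inclusion of graphs.
Then $\Phi_l$ is monotone, because extending $I$ leaves every defined result
unchanged. Iterating $\Phi_l$ from the empty function, with unions at limit
ordinals, gives an increasing chain that stabilises at the least fixed point.

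\begin{lemma}[Universes]\label{lem:univ}
If $k\le l\le\omega$, then $\sem-_l$ extends $\sem-_k$. For finite $k$,
\[
\sem{\Ty k}=\{\,A\mid A\text{ is safe and }\sem A_k\text{ is defined}\,\}.
\]
\end{lemma}
\begin{proof}
The operators $\Phi_k$ and $\Phi_l$ differ only in that $\Phi_l$ admits more
universes. So $I\subseteq\sem-_l$ implies
$\Phi_k(I)\subseteq\Phi_l(I)\subseteq\sem-_l$, and every iterate of $\Phi_k$ is
included in $\sem-_l$.

In the equation, $\supseteq$ holds because $A$ is convertible to its reducts.
For the same reason $\subseteq$ holds for those $A$ that have a value reduct.
Suppose that $A$ is safe and has none. Then $A$ reduces to a clash-free normal
non-value. Such a term belongs to the grammar $n::=x\mid e(n,u)$, since
$e(v,u)$ with $v$ a value is a redex or a clash. This grammar is closed under
$\beta\eta$-steps, the only possible step at the root being
$\lett pnp\leadsto_\eta n$. By Lemma~\ref{lem:cr}, $A$ is not convertible to a
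type former, so the last clause defines $\sem A_k$. \qed
\end{proof}

\begin{example}
The type $(a:\Ty0)\to(x:a)\to a$ is interpreted at level $1$, because every
$A\in\sem{\Ty0}$ is already interpreted at level $0$. It is not interpreted at
level $0$, so it is not itself one of these $A$.
\end{example}

\subsection{Strong Normalization}\label{sec:sn}

From now on, $t\in\sem A$ includes the assertion that $\sem A$ is defined.

\begin{definition}[Semantic typing]
Write $\rho\models\Gamma$ if $\rho x\in\sem{\rho A}$ for every $x:A$ in
$\Gamma$. Then:
\begin{enumerate}
\item $\Gamma\models t:A$ means that $\rho t\in\sem{\rho A}$ for all
$\rho\models\Gamma$.
\item $\Gamma\models A\le B$ means that, for all $\rho\models\Gamma$, if either
of $\sem{\rho A}$ and $\sem{\rho B}$ is defined, then both are and
$\sem{\rho A}\subseteq\sem{\rho B}$.
\end{enumerate}
\end{definition}

The conditional form of the second item spares us from showing that the two
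sides of an equation are well typed.

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash t:A$ then $\Gamma\models t:A$, and if $\Gamma\vdash A\le B$
then $\Gamma\models A\le B$.
\end{theorem}
\begin{proof}
By induction on the height of the derivation. Fix $\rho\models\Gamma$ and write
$\bar t$ for $\rho t$. Rename the variables bound in the last rule to be fresh
for $\rho$. For every $a\in\sem{\bar A}$ we then have
$\rho[x\mapsto a]\models\Gamma,x:A$, and this substitution sends $t$ to
$[a/x]\bar t$. If $\sem{\bar A}$ is defined we may take $a=x$, since candidates
contain all variables. Below, appealing to a premise means applying the
induction hypothesis to it, and membership in a universe is always read through
Lemma~\ref{lem:univ}.

\smallskip\noindent\emph{Variables and conversion.}
Rules $(\mathsf{var})$ and $(\mathsf{conv})$ follow at once from the definition
of semantic typing.

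\smallskip\noindent\emph{Formation.}
\begin{itemize}
\item $(\mathsf{type})$ The term $\Ty l$ is safe and $\sem{\Ty l}_{l+1}$ is
defined.
\item $(\circ)$ By the premises, $\bar A$ is safe and interpreted at level $k$,
and $[a/x]\bar B$ is safe and interpreted at level $l$ for every
$a\in\sem{\bar A}$. Hence $(x:\bar A)\circ\bar B$ is interpreted at level
$\max(k,l)$. Taking $a=x$ shows that it is safe.
\item $(\blacksquare)$ Since $\bar A$ is safe and interpreted at level $l$, so
is $\blacksquare\bar A$.
\end{itemize}

\noindent\emph{Introduction.}
\begin{itemize}
\item $(\lambda_i)$ By Lemma~\ref{lem:ass} and the induction hypothesis,
$\sem{\bar A}$ is defined. The premise gives
$[a/x]\bar t\in\sem{[a/x]\bar B}$ for all $a\in\sem{\bar A}$. So
$\sem{(x:\bar A)\to\bar B}$ is defined, and $a=x$ shows that $\lambda x.\bar t$
is safe. If $\lambda x.b$ is one of its reducts, then $[a/x]b$ is a reduct of
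$[a/x]\bar t$ and so lies in $\sem{[a/x]\bar B}$.
\item $(\otimes_i)$ We have $\bar t\in\sem{\bar A}$ and
$\bar u\in\sem{[\bar t/x]\bar B}$, so $(\bar t,\bar u)$ is safe. By the first
premise, $\sem{(x:\bar A)\otimes\bar B}$ is defined. Any reduct $(a,b)$ of the
pair has $a\in\sem{\bar A}$ and $b\in\sem{[\bar t/x]\bar B}$. The latter set is
$\sem{[a/x]\bar B}$, because $\bar t\equiv a$.
\item $(\square_i)$ We have $\bar t\in\sem{\bar A}$. So
$\sem{\blacksquare\bar A}$ is defined, $\square\bar t$ is safe, and each of its
reducts is $\square a$ with $a\in\sem{\bar A}$.
\end{itemize}

\noindent\emph{Elimination.}
\begin{itemize}
\item $(\lambda_e)$ We have $\bar t\in\sem{(x:\bar A)\to\bar B}$ and
$\bar u\in\sem{\bar A}$. So $X=\sem{[\bar u/x]\bar B}$ is defined, and every
value reduct of $\bar t$ is some $\lambda x.b$ with $[\bar u/x]b\in X$.
Lemma~\ref{lem:elim} gives $\bar t\,\bar u\in X$.
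\item $(\mathsf{let})$ We have $\bar t\in\sem{\bar P}$, so
$X=\sem{[\bar t/z]\bar C}$ is defined by the second premise. Call a
substitution $\theta$ for the variables of $p$ \emph{valid} if
$\rho\cup\theta\models\Gamma,\Theta$. For both forms of $P$,
Definition~\ref{def:interp} says that
$\sem{\bar P}=\cl(\{\theta p\mid\theta\text{ valid}\})$. The third premise gives
$\theta\bar u\in\sem{[\theta p/z]\bar C}$ for all valid $\theta$. The identity
is valid, as candidates contain all variables, so $\bar u$ is safe. Every value
reduct of $\bar t$ is some $\theta p$ with $\theta$ valid, and then
$\theta\bar u\in X$ because $\theta p\equiv\bar t$. Lemma~\ref{lem:elim} gives
$(\lett p{\bar t}{\bar u})\in X$.
\end{itemize}

\noindent\emph{Subtyping.}
Rule $(\le_\equiv)$ holds because $\sem-$ is defined on conversion classes,
$(\le_{\mathsf{trans}})$ is immediate, and $(\le_{\mathsf{type}})$ follows from
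Lemma~\ref{lem:univ}. For the other rules, suppose that one side of the
conclusion is interpreted. It suffices to show that both are, and that their
sets $V$ in Definition~\ref{def:interp} are included in the right order.
\begin{itemize}
\item $(\le_\blacksquare)$ One of $\sem{\bar A}$ and $\sem{\bar A'}$ is defined.
By the premise both are, and $\sem{\bar A}\subseteq\sem{\bar A'}$.
\item $(\le_\otimes)$ The set $\sem{\bar A}$ is defined, and for each $a$ in it
so is one of $\sem{[a/x]\bar B}$ and $\sem{[a/x]\bar B'}$. By the premise both
are, and the first is included in the second.
\item $(\le_\to)$ One of $\sem{\bar A}$ and $\sem{\bar A'}$ is defined. By the
second premise both are, and $\sem{\bar A'}\subseteq\sem{\bar A}$. By the first
premise, $\sem{[a/x]\bar B}$ is defined for all $a\in\sem{\bar A}$. By the
third, $\sem{[a/x]\bar B'}$ is defined and includes $\sem{[a/x]\bar B}$ for all
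$a\in\sem{\bar A'}$. So both function types are interpreted, and every
$\lambda x.b$ admitted by the first is admitted by the second. \qed
\end{itemize}
\end{proof}

\begin{corollary}[Strong Normalization]
Over any semiring, if $(\Delta\mid\sigma_1\mid\sigma_2)\odot\Gamma\vdash t:A$ is
derivable in \grtt{}, then $t$ is strongly $\beta$-normalizing. In particular
this holds for $\grtt{}^{\{0,1\}}$.
\end{corollary}
\begin{proof}
Erase the grades by Lemma~\ref{lem:erase}. We show that the identity
substitution satisfies each prefix of $\Gamma$, by induction on its length.
Suppose that $\Gamma',x:B$ is a prefix and the identity satisfies $\Gamma'$. By
Lemma~\ref{lem:ass}, Theorem~\ref{thm:sound} and Lemma~\ref{lem:univ}, $\sem B$
is defined, and hence contains $x$. So the identity satisfies $\Gamma$, and
Theorem~\ref{thm:sound} gives $t\in\sem A$. Thus $t$ is safe. \qed
\end{proof}

\section{Discussion}\label{sec:discussion}

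\paragraph{Normalization for Graded Theories}
The proof of Moon, Eades and Orchard~\cite{meo} uses a classification of
expressions, a kind interpretation with eight clauses, a type interpretation
with twenty-seven, two sorts of valuation, and a translation of terms. Before
soundness, separate inductions show that the interpretations commute with
substitution, respect typed equality, and take values in the intended sets.
These draw on the syntactic metatheory of \grtt{}.
Definition~\ref{def:interp} and Lemma~\ref{lem:univ} replace all of this, and
Theorem~\ref{thm:sound} takes the place of their soundness theorem. Doing
without a classification also lets us admit cumulativity, under which every
inhabitant of $\Ty0$ inhabits $\Ty1$.

Abel, Danielsson and Eriksson~\cite{ade} formalise normalization for a related
graded theory using a typed Kripke logical relation. Without grades,
Coquand~\cite{coquand} gives an algebraic normalization proof for cumulative
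universes, and Jiang and Hu~\cite{jh} treat contravariant subtyping using
normalization by evaluation. These methods analyse typed equality, which ours
does not. They aim at normal forms rather than termination of every reduction
sequence.

\paragraph{Untyped Logical Predicates}
The closest work is that of Liu, Chan and Weirich~\cite{lcw}, who combine an
untyped predicate with confluence to prove consistency and the existence of
normal forms, and of Liu and Weirich~\cite{lw}, who obtain strong normalization
with cumulative universes, contravariant subtyping and $\eta$-laws. We share
their overall plan. In those developments the interpretation is an inductive
relation between types and sets of terms. Its functionality, its compatibility
with conversion and the closure properties of its sets are then proved by
induction on that relation. The second paper also uses an inductive
characterisation of strong normalization.

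Here the only induction on the construction of the interpretation is the
comparison of levels in Lemma~\ref{lem:univ}. No closure condition is checked
for function, tensor or modal types, and Lemma~\ref{lem:elim} replaces the
theory of weak head expansion. The comparison concerns these parts of the
argument only: the theory in~\cite{lw} also has natural numbers and surjective
pairing, for which untyped confluence fails. The weaker $\eta$-law of
\grtt{}'s tensors keeps Lemma~\ref{lem:cr} available.

\paragraph{Values and Fixed Points}
The individual devices we use are known. Riba~\cite{riba} studies Girard's
candidates through their values. Sch\"afer~\cite{schaefer} proves strong
normalization of System~F with essentially the operator $\cl$ and our clause
for functions. Interpreting universes one level at a time goes back to
Martin-L\"of~\cite{ml}. Allen~\cite{allen} presented such a semantics by
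ordinary inductive definitions, and Harper~\cite{harper} by least fixed points.
Our contribution is to combine these devices on $\beta\eta$-conversion classes,
so that the usual intermediate lemmas are not needed, and to apply the result
to all of \grtt{}.

\paragraph{Conclusions}
Strong normalization of \grtt{} follows from predicativity and untyped
confluence, independently of its grades, and needs no restriction to two
universes. The proof also shows that no reduct of a typable term contains a
clash. It does not address the preservation of grades or the decidability of
typed equality.

\appendix

\section{Appendix: The Church--Rosser Theorem}\label{app:cr}

We prove Lemma~\ref{lem:cr} by Takahashi's method~\cite{takahashi} and the
Hindley--Rosen argument~\cite[Section~3.3]{barendregt}. Relations $R$ and $S$
\emph{commute} if $t\,R^*\,t_1$ and $t\,S^*\,t_2$ imply $t_1\,S^*\,w$ and
$t_2\,R^*\,w$ for some $w$. We show that $\leadsto_\beta$ and $\leadsto_\eta$
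commute with themselves and with each other. Pasting these squares shows that
their union is confluent, and the lemma follows by induction on the length of a
conversion. The \emph{components} of a redex are the subterms matching
$a,b,f,t,u$ or the images of $\theta$ in its rule.

\paragraph{$\beta$ Commutes with $\beta$}
Let $\Rightarrow$ be the least reflexive relation such that:
\begin{enumerate}
\item $t\Rightarrow t'$ if $t'$ results from applying $\Rightarrow$ to each
immediate subterm of $t$;
\item $(\lambda x.b)\,a\Rightarrow[a'/x]b'$ and
$(\lett p{\theta p}u)\Rightarrow\theta'u'$ if $a\Rightarrow a'$,
$b\Rightarrow b'$, $u\Rightarrow u'$, and $\theta\Rightarrow\theta'$ pointwise.
\end{enumerate}
Then ${\leadsto_\beta}\subseteq{\Rightarrow}\subseteq{\leadsto_\beta^*}$, and
induction on $t\Rightarrow t'$ gives
\[
t\Rightarrow t'\text{ and }\theta\Rightarrow\theta'
\quad\text{imply}\quad\theta t\Rightarrow\theta't'.\tag{$*$}
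\]
Define $((\lambda x.b)\,a)^\bullet=[a^\bullet/x]b^\bullet$ and
$(\lett p{\theta p}u)^\bullet=\theta^\bullet u^\bullet$. On every other term, let
$\bullet$ act on the immediate subterms.

We claim that $t\Rightarrow t'$ implies $t'\Rightarrow t^\bullet$, by induction
on $t$. If $t$ is not a $\beta$-redex, use the induction hypothesis and
clause~1. If $t$ is a $\beta$-redex and the step is by clause~1, then $t'$ is a
redex of the same form with reduced components, because clause~2 does not apply
to a value. Use the induction hypothesis and clause~2. If the step is by
clause~2, use the induction hypothesis and $(*)$. Thus $\Rightarrow$ has the
diamond property, and $\leadsto_\beta$ commutes with itself.

\paragraph{$\eta$ Commutes with $\beta$ and with $\eta$}
Let $R$ be $\leadsto_\beta$ or $\leadsto_\eta$, and let $R^=$ be its reflexive
closure. We claim that if $t\leadsto_\eta t_1$ and $t\,R\,t_2$, then
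$t_1\,R^=\,w$ and $t_2\leadsto_\eta^*w$ for some $w$.
\begin{itemize}
\item If the two redexes are disjoint, contract both.
\item If the $R$-redex lies in the component of the $\eta$-redex, it survives
exactly once in $t_1$. The $\eta$-redex survives in $t_2$, since reduction
creates no free variables. Contract the surviving redex on each side.
\item If the $\eta$-redex lies in a component of the $R$-redex, the $R$-redex
survives in $t_1$. Contract it. In $t_2$, contract all copies of the
$\eta$-redex, which remain $\eta$-redexes under substitution.
\item Otherwise the two steps coincide, or they overlap in one of
\[
(\lambda x.f\,x)\,a,\qquad\lambda x.(\lambda y.b)\,x,\qquad\lett p{\theta p}p .
\]
Both steps then give $f\,a$, $\lambda y.b$ and $\theta p$ respectively, so
$t_1=t_2$.
\end{itemize}
Induction on the number of $\eta$-steps extends the claim to
$t\leadsto_\eta^*t_1$ and $t\,R^=\,t_2$. Induction on the number of $R$-steps
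then shows that $\leadsto_\eta$ and $R$ commute. \qed

\end{document}
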